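# Branching rules for Specht modules beyond one step

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ellers and Murray found the indecomposable summands of a Specht module for $\Sigma_n$ restricted to $\Sigma_{n-1}$ or induced to $\Sigma_{n+1}$, in odd characteristic. We treat $\Sigma_{n\pm k}$. If a block component satisfies any two of three combinatorial conditions, all automatic for $k=1$, then the degenerate affine Hecke algebra maps onto its endomorphism algebra. This gives its indecomposable summands and their multiplicities. No single condition suffices. For $k=2$ we find the decomposition for every partition and every block.

## 1. Introduction

Let $F$ be a field of characteristic $p>0$, let $\lambda$ be a partition of $n\ge1$, and let $S^\lambda$ be the Specht module of [J]. Write $e_i,f_i$ for $i$-restriction and $i$-induction, and $e_i^{(k)},f_i^{(k)}$ for their divided powers.

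### Previous results

Ellers and Murray [EM1] proved that $e_iS^\lambda$ and $f_iS^\lambda$ are zero or indecomposable when $p$ is odd, and gave counterexamples for $p=2$. In [EM2] they determined $\operatorname{End}(e_iS^\lambda)$ for odd $p$: it is a truncated polynomial ring. To my knowledge these are the best general results on the problem, and both concern a single step.

In related work, [EM3] determines the blocks of the centraliser algebra of $\Sigma_{n-k}$ in $F\Sigma_n$ for $k\le3$. Losev [L] describes the head of a standard object after one step of a highest weight $\mathfrak{sl}_2$-categorification. Over $\mathbb C$, Brundan and Kleshchev [BK] established a higher level Schur–Weyl duality for degenerate cyclotomic Hecke algebras.

### Notation

Let $Q=\bigoplus_{i\in\mathbb Z/p}\mathbb Z\alpha_i$, ordered coefficientwise, and put $\delta=\sum_i\alpha_i$. The node $(r,c)$ has residue $c-r\in\mathbb Z/p$. The *content* of a set of nodes is the sum of the corresponding $\alpha_i$. Fix $\beta\ge0$ with coefficient sum $k\ge1$. Write $\beta'$ for its image under $\alpha_i\mapsto\alpha_{-i}$, and $\lambda'$ for the conjugate partition.

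The degenerate affine Hecke algebra $H_k$ is generated by $F\Sigma_k$ and commuting elements $x_1,\dots,x_k$, subject to $x_{a+1}=s_ax_as_a+s_a$ and $s_ax_b=x_bs_a$ for $b\ne a,a+1$. Put $L_a=\sum_{b<a}(b,a)$. Then $H_k$ acts by module endomorphisms as follows.

* On $S^\lambda{\downarrow}_{\Sigma_{n-k}}$, for $k\le n$, the generators $x_a,s_a$ act as $L_{n+1-a}$ and $-(n-a,n-a+1)$.
* On $F\Sigma_{n+k}\otimes_{F\Sigma_n}S^\lambda$, they act by right multiplication of the first factor by $L_{n+a}$ and $(n+a,n+a+1)$.

The *$\beta$-part* of an $H_k$-module is the sum of the generalised eigenspaces of $(x_1,\dots,x_k)$ whose eigenvalues $(i_1,\dots,i_k)$ satisfy $\sum\alpha_{i_a}=\beta$. Denote the $\beta$-parts of the two modules above by $\mathcal R_\beta(\lambda)$ and $\mathcal I_\beta(\lambda)$. These are exactly their block components.

Let $\Lambda$ be the multiset of residues of the removable nodes of $\lambda$ in the case of $\mathcal R$, and of the addable nodes in the case of $\mathcal I$. By the one-step Specht filtrations, the action factors through
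$$H_k^\Lambda=H_k\Big/\Big(\prod_{i\in\Lambda}(x_1-i)\Big).$$
Let $H^\Lambda_\beta$ be the $\beta$-part of this algebra.

Let $A=(j,\lambda_j)$ be a removable node of residue $i$. Put $g=\lambda_j-\lambda_{j+1}$, let $h$ be the number of parts equal to $\lambda_j$, and set
$$\operatorname{row}(A)=\alpha_i+\alpha_{i-1}+\dots+\alpha_{i-g},\qquad \operatorname{col}(A)=\alpha_i+\alpha_{i+1}+\dots+\alpha_{i+h}.$$
The three conditions are:

* **(R)** $\operatorname{row}(A)\not\le\beta$ for every removable node $A$.
* **(C)** $\operatorname{col}(A)\not\le\beta$ for every removable node $A$.
* **(D)** $\delta\not\le\beta$.

All three hold for every $\lambda$ if $\beta$ involves no two adjacent residues, and in particular if $k=1$.

### New results

**Theorem A.** *Suppose that $p$ is odd and at least two of (R), (C), (D) hold. Alternatively, suppose that $p=2$, that $\beta=k\alpha_i$, and that $\lambda$ or $\lambda'$ has distinct parts. Let $M$ be $\mathcal R_\beta(\lambda)$ or $\mathcal I_\beta(\lambda)$.*

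1. *The map $H_\beta^\Lambda\to\operatorname{End}(M)$ is surjective, and $\dim\operatorname{End}(M)=\sum_\sigma(f^\sigma)^2$. Here $\sigma$ runs over the skew shapes of content $\beta$ that can be removed from, respectively added to, $\lambda$, and $f^\sigma$ counts standard tableaux.*
2. *For a simple $H^\Lambda_\beta$-module $D$, let $\epsilon_D$ be a primitive idempotent with $\epsilon_DD\neq0$. Then*
$$M\cong\bigoplus_D(\epsilon_DM)^{\oplus\dim D},$$
*where $D$ runs over the distinct composition factors of the $H^\Lambda_\beta$-module $M$. These modules $\epsilon_DM$ are indecomposable and pairwise non-isomorphic.*
3. *If (R) and (C) hold, then $H_\beta^\Lambda\cong\operatorname{End}(M)$. In particular every simple $D$ occurs in (2).*

For $k=1$ and $p$ odd this recovers the results of [EM1, EM2] quoted above.

**Corollary.**

* **(a)** *Let $p$ be odd, or let $\lambda$ or $\lambda'$ have distinct parts. If $\lambda$ has $m\ge k$ removable $i$-nodes, then $e_i^{(k)}S^\lambda$ is indecomposable, with endomorphism algebra $H^*(\mathrm{Gr}(k,m);F)$. The same holds for $f_i^{(k)}S^\lambda$ and addable nodes.*
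* **(b)** *Let $p$ be odd, and let every nonzero difference $\lambda_j-\lambda_{j+1}$ be at least $k$. If $k<p$, then (1) and (2) hold in every block. If every part of $\lambda$ occurs at least $k$ times, then, with no bound on $k$, the whole restricted or induced module has endomorphism algebra $H_k^\Lambda$.*

For two steps we need no hypothesis on $\lambda$ or on the block. We have $S^\lambda{\downarrow}_{\Sigma_{n-2}}=\bigoplus_{i,j}e_je_iS^\lambda$. Since $e_i^2\cong e_i^{(2)}\oplus e_i^{(2)}$, Corollary (a) handles $i=j$.

**Theorem B.** *Let $p$ be odd and $i\ne j$. Then $e_je_iS^\lambda$ is zero or indecomposable, unless all of the following hold:*

* *$j=i\pm1$, and $\lambda$ has no removable domino of content $\alpha_i+\alpha_j$;*
* *$\lambda$ has exactly one removable $j$-node;*
* *the numbers $r,r'$ of removable $i$-nodes above and below that node satisfy $\min(r,r')=1$.*

*In that case it is a direct sum of exactly two indecomposable modules. The same holds for $f_jf_iS^\lambda$, with "addable" in place of "removable".*

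Section 5 shows that no one of (R), (C), (D) suffices in Theorem A. For $k\ge3$, I do not decompose the blocks in which two of the conditions fail.

The idea of passing to symbols and using Vust's theorem comes from [BK]. Here Donkin's theorems and a direct calculation replace the characteristic zero input, and a truncation argument transfers the result to Weyl modules block by block. The minimal polynomial argument in Section 4 adapts that of [EM1].

All modules and natural maps below are defined over $\mathbb F_p$, so in Sections 2 and 3 we may take $F$ algebraically closed. Standard facts about algebraic groups are in [Ja1].

## 2. Weyl modules

Let $G=GL_N$, with diagonal torus $T$, Lie algebra $\mathfrak g$, matrix units $E_{ab}$ and natural module $V$ with basis $v_1,\dots,v_N$. In this section $\lambda$ is any dominant weight, with Weyl module $\Delta(\lambda)$.

Put $J=\{j<N:\lambda_j>\lambda_{j+1}\}$. Let $P$ be the block upper triangular parabolic subgroup with blocks cut at $J$. Write $L$ for its Levi subgroup, $\mathfrak p$ for its Lie algebra and $\mathfrak n$ for the Lie algebra of its unipotent radical. The weight $\lambda$ defines a one-dimensional $P$-module $F_\lambda$.

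Define $b:\mathbb Z\to Q$ by $b(0)=0$ and $b(s)-b(s-1)=\alpha_s$. Set
$$c_j(\mu)=\sum_{t\le j}b(\mu_t-t)\quad(\mu\in\mathbb Z^N),\qquad \gamma_j=b(\lambda_j-j)-b(\lambda_{j+1}-j-1).$$
The function $c_j$ is weakly increasing in each coordinate. If $\lambda$ is a partition and $j\in J$, then $\gamma_j=\operatorname{row}(j,\lambda_j)$.

For a $\mathfrak g$-module $Y$, the algebra $H_k$ acts on $Y\otimes V^{\otimes k}$. The group $\Sigma_k$ permutes the copies of $V$, and $x_a$ acts as $\Omega=\sum E_{st}\otimes E_{ts}$ on $(Y\otimes V^{\otimes(a-1)})\otimes V$. Let $\Phi_\beta Y$ be the $\beta$-part. Call $(\lambda,\beta)$ *full* if $H_k\to\operatorname{End}_G(\Phi_\beta\Delta(\lambda))$ is surjective.

**Proposition 2.1.** *Assume $\gamma_j\not\le\beta$ for all $j\in J$.*

* *(a) If $\delta\not\le\beta$, then $(\lambda,\beta)$ is full.*
* *(b) If every block of $L$ has size at least $k$, then $(\lambda,\beta)$ is full.*
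* *(c) If $q=p^r>k$ and $\omega$ is a dominant character of $P$, then $(\lambda,\beta)$ is full if and only if $(\lambda+q\omega,\beta)$ is full.*

For a module $Y$ with compatible actions of $\mathfrak g$ and $P$, define the $H_k$-module
$$\Psi(Y)=\operatorname{Hom}_P(F_\lambda\otimes V^{\otimes k},\,Y\otimes V^{\otimes k}),$$
with $\beta$-part $\Psi_\beta(Y)$. We apply this to the natural maps
$$Z_U=U(\mathfrak g)\otimes_{U(\mathfrak p)}F_\lambda\ \longrightarrow\ Z_D=\operatorname{Dist}(G)\otimes_{\operatorname{Dist}(P)}F_\lambda\ \twoheadrightarrow\ \Delta(\lambda).$$
In each module the highest weight vector $v$ gives an element $\iota:u\mapsto v\otimes u$ of $\Psi$. Let $\iota_\beta$ be its $\beta$-component.

The universal property of $\Delta(\lambda)$ gives $\Psi(\Delta(\lambda))=\operatorname{End}_G(\Delta(\lambda)\otimes V^{\otimes k})$. Different $\beta$-parts lie in different linkage classes. Hence
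$$(\lambda,\beta)\text{ is full}\iff\Psi_\beta(\Delta(\lambda))=H_k\iota_\beta.\tag{1}$$

### 2.1. The two Verma modules

**Lemma 2.2.** *We always have $\Psi(Z_U)=H_k\iota$. If every block of $L$ has size at least $k$, then also $\Psi(Z_D)=H_k\iota$.*

*Proof.* Identify $(\mathfrak g/\mathfrak p)^*$ with $\mathfrak n$ by the trace form. The PBW filtrations of $Z_U$ and $Z_D$ are $P$-stable. Their layers in degree $d$ are $S^d(\mathfrak n^*)\otimes F_\lambda$ and $(S^d\mathfrak n)^*\otimes F_\lambda$, respectively. They induce exhaustive filtrations of $\Psi$.

Put $E=\operatorname{End}(V^{\otimes k})$. The symbol of an element of $\Psi$ of degree at most $d$ is:

* for $Z_U$, a $P$-equivariant homogeneous polynomial map $\mathfrak n\to E$ of degree $d$;
* for $Z_D$, a $P$-equivariant linear map $S^d\mathfrak n\to E$.

The operator $x_a$ is a sum of permutations and of $\Omega$ acting on $Y$ and the $a$th copy of $V$. So for $w\in\Sigma_k$ and $d=\sum t_a$, the symbol of $x_1^{t_1}\cdots x_k^{t_k}w\iota$ is
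$$X\longmapsto(X^{t_1}\otimes\dots\otimes X^{t_k})w\tag{2}$$
in the first case. In the second it is the full polarisation of (2), obtained by inserting $X_1,\dots,X_d$ into the $d$ places in all possible orders and summing. By induction on $d$, it suffices to show that these symbols span all equivariant maps.

*The module $Z_U$.* Let $C=G\mathfrak n$, the closure of a nilpotent orbit. We use the following results, valid for $GL_N$ in every characteristic.

* The map $G\times^P\mathfrak n\to C$ is proper and birational [Ja2, 4.9 and 8.8].
* The variety $C$ is normal, and its ideal $I\subset F[\mathfrak g]$ has a good filtration [D1, §2.2].
* The invariants of several matrices under conjugation are generated by the coefficients of the characteristic polynomials of words in the matrices [D2].

A $P$-equivariant map $\mathfrak n\to E$ gives a $G$-equivariant map $G\times^P\mathfrak n\to E$, which descends to $C$. The module $I\otimes E$ has a good filtration, so $H^1(G,I\otimes E)=0$. The map therefore extends to a $G$-equivariant map $f:\mathfrak g\to E$.

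The invariant $\operatorname{tr}\big(f(X)(Y_1\otimes\dots\otimes Y_k)\big)$ is multilinear in the $Y_a$. By the third result, it is an $F[\mathfrak g]^G$-linear combination of products of traces $\operatorname{tr}(Y_aX^{s}Y_bX^{t}\cdots)$. Equivalently, $f$ is an $F[\mathfrak g]^G$-linear combination of the maps (2). Since invariant functions are constant on $\mathfrak n$, the first assertion follows.

*The module $Z_D$.* The space of equivariant maps is dual to the space of coinvariants
$$\mathcal C=(S^d\mathfrak n\otimes V^{*\otimes k}\otimes V^{\otimes k})_P .$$
Write $V=V_1\oplus\dots\oplus V_m$ according to the blocks, so that $\mathfrak n=\bigoplus_{a<a'}V_a\otimes V_{a'}^*$. Label $k$ of the basis indices in block $a$ by $(a,1),\dots,(a,k)$.

A *path of colour $c$* is a sequence $z_0,\dots,z_t$ with $z_h=(a_h,c)$, $a_0<\dots<a_t$ and $t\ge0$. Associate to it the covector $v_{z_0}^*$, the product $E_{z_0z_1}\cdots E_{z_{t-1}z_t}\in S^t\mathfrak n$, and the vector $v_{z_t}$. A *path monomial* is the product of these data for one path of each colour. The covector of colour $c$ is put in position $c$, and the $k$ vectors are put in any order.

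Path monomials span $\mathcal C$. To see this, replace $S^d\mathfrak n$ by $\mathfrak n^{\otimes d}$ and decompose each tensor factor into blocks. Each resulting $L$-module has the form $\bigotimes_aV_a^{\otimes r_a}\otimes V_a^{*\otimes r'_a}$, and has no coinvariants unless $r_a=r_a'$ for all $a$. Regard factors from $\mathfrak n$ as arrows $a\to a'$, covectors as sources and vectors as sinks. The equalities say that this is a balanced flow with $k$ sources on an acyclic graph. It is a union of $k$ directed paths, so $r_a\le k\le\dim V_a$.

By Schur–Weyl duality, the coinvariants of $V_a^{\otimes r_a}\otimes V_a^{*\otimes r_a}$ have a basis indexed by the matchings of vector positions with covector positions. A matching is represented by putting any $r_a$ distinct basis vectors and their duals in the matched positions. A choice of matchings for all $a$ decomposes the flow into $k$ paths. Giving each path its own colour produces a path monomial, as required.

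Next suppose that the path of colour $c$ contains $z'=(a+1,c)$ but not $z=(a,c)$. Writing $E_{st}=v_s\otimes v_t^*$, the monomial contains each of $v_{z'}$ and $v_{z'}^*$ exactly once. Replace $v_{z'}^*$ by $v_z^*$. The matrix factors still lie in $\mathfrak n$, because any earlier vertex of the path is in a block before $a$. Now apply $E_{zz'}\in\mathfrak p$. The result is the monomial with $z$ in place of $z'$, minus the original monomial. These two are therefore equal in $\mathcal C$.

Thus $\mathcal C$ is spanned by monomials $m_{\mathbf t,w}$ in which the path of colour $c$ is $(1,c),\dots,(t_c+1,c)$, and $w$ is the permutation that puts the vectors in order of colour. Evaluate on $m_{\mathbf t,w}$ the polarisation of (2) with parameters $(\mathbf t',w')$. A term is nonzero only if position $c$ receives the vector of colour $c$ and all the matrices of that path, in order. So the value is $1$ if $(\mathbf t',w')=(\mathbf t,w)$, and $0$ otherwise. The symbols therefore span $\mathcal C^*$. ∎

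### 2.2. Comparison within a block

Let $\mathcal O$ be the category of $(\mathfrak g,T)$-modules with finite-dimensional weight spaces whose weights lie below finitely many weights. A *highest weight module* is one generated over the enveloping algebra by a weight vector killed by the positive root vectors.

The following standard facts hold for $\mathfrak g$ and for $\mathfrak l_j=\mathfrak{gl}_j\oplus\mathfrak{gl}_{N-j}$. Every module in $\mathcal O$ has an exhaustive ascending filtration with highest weight factors. The tensor product of a module of highest weight $\mu$ with a finite-dimensional module $W$ is filtered by modules of highest weights $\mu+\nu$, where $\nu$ is a weight of $W$. For $\mathfrak g$ and $W=V$, the operator $\Omega$ acts on the factor of highest weight $\mu+\varepsilon_t$ as $\mu_t+1-t$.

The Capelli elements of $U(\mathfrak{gl}_j)^{GL_j}$ act on an $\mathfrak l_j$-highest weight vector of weight $\mu$ through the coefficients of $\prod_{t\le j}(u+\mu_t-t+1)$. Knowing these scalars and the integer $\mu_1+\dots+\mu_j$ is equivalent to knowing $c_j(\mu)$. Indeed, both amount to knowing the multiset $\{\mu_t-t\bmod p:t\le j\}$ and that integer.

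Taking generalised eigenspaces, we obtain for $Y\in\mathcal O$ a functorial decomposition into $\mathfrak l_j$-modules
$$Y=\bigoplus_{\xi\in Q}Y^{j,\xi},$$
where the highest weight factors of $Y^{j,\xi}$ have $c_j(\mu)=\xi$. Call $\xi$ the *$j$-type*. The decompositions for different $j$ commute. They have two further properties.

**(T1)** A $\mathfrak g$-module of highest weight $\mu$ has only $j$-types $\le c_j(\mu)$.

Indeed, as an $\mathfrak l_j$-module it is a quotient of $S(\mathfrak u_j^-)\otimes U(\mathfrak l_j)v$, where $\mathfrak u_j^-$ is the lower left block of $\mathfrak g$. The weights of $S(\mathfrak u_j^-)$ have their first $j$ coordinates $\le0$.

**(T2)** If $Y$ is also a $(\mathfrak g,P)$-module and $j\in J$, then $\bigoplus_{\xi'\ge\xi}Y^{j,\xi'}$ is $P$-stable.

Indeed, $P$ is generated by $P\cap(GL_j\times GL_{N-j})$, which preserves types, and the upper right unipotent block $U_j$. The action map $\operatorname{Dist}(U_j)\otimes Y\to Y$ is $(\mathfrak l_j,T)$-equivariant. The weights of $\operatorname{Dist}(U_j)$ have their first $j$ coordinates $\ge0$.

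For $\eta\in Q$, define the exact functor
$$Y\langle\eta\rangle=\bigcap_{j\in J}\ \bigoplus_{\xi\ge c_j(\lambda)-\eta}Y^{j,\xi}.$$
Call $Y$ *negligible* if $Y\langle\beta\rangle=0$. Call a weight $\mu$ negligible if $c_j(\lambda)-c_j(\mu)\not\le\beta$ for some $j\in J$.

By (T1), a nonzero highest weight module is negligible exactly when its highest weight is. So $Y$ is negligible exactly when all its simple subquotients have negligible highest weights. As usual in $\mathcal O$, the multiplicities of the simple subquotients depend additively on the formal character of $Y$, and on nothing else.

**Lemma 2.3.** *A map of $(\mathfrak g,P)$-modules in $\mathcal O$ with negligible kernel and cokernel induces an isomorphism on $\Psi_\beta$.*

*Proof.* Put $\Theta Y=(\Phi_\beta Y\otimes V^{*\otimes k})\langle0\rangle$. This functor is exact, and by (T2) it takes $(\mathfrak g,P)$-modules to $P$-modules. A $P$-eigenvector of weight $\lambda$ has $j$-type $c_j(\lambda)$ for all $j$. Hence $\Psi_\beta(Y)=\operatorname{Hom}_P(F_\lambda,\Theta Y)$.

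It remains to show that $\Theta$ kills negligible modules. We may assume that $Y$ has highest weight $\mu$. By the formula for the eigenvalues of $\Omega$, the highest weights in a filtration of $\Phi_\beta Y$ have the form $\nu=\mu+\varepsilon_{t_1}+\dots+\varepsilon_{t_k}$ with $c_N(\nu)-c_N(\mu)=\beta$. Thus $c_j(\nu)\le c_j(\mu)+\beta$ for all $j$. Tensoring with $V^*$ preserves these inequalities. If $\Theta Y\ne0$, then (T1) gives $c_j(\lambda)\le c_j(\mu)+\beta$ for all $j\in J$, so $\mu$ is not negligible. ∎

*Proof of Proposition 2.1.* By Weyl's formula, the character of $\ker(Z_D\to\Delta(\lambda))$ is an integer combination of characters of Verma modules of highest weights $w\cdot\lambda$, with $w$ outside the Weyl group of $L$. Such a $w$ moves the set $\{1,\dots,j\}$ for some $j\in J$. The dot action permutes the strictly decreasing numbers $\lambda_t-t$, so
$$c_j(\lambda)-c_j(w\cdot\lambda)\ge\gamma_j.$$
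Hence these Verma modules are negligible, and so is the kernel. Lemma 2.3 gives
$$\Psi_\beta(Z_D)\cong\Psi_\beta(\Delta(\lambda)).\tag{3}$$
Part (b) follows from (1), (3) and Lemma 2.2.

For (a), the PBW theorem shows that $\ker(Z_U\to Z_D)$ is generated by the vectors $E_{ts}^pv$ with $s\le j<t$ for some $j\in J$. Since $E_{ts}^p$ is central in $U(\mathfrak g)$, these are highest weight vectors. They have $j$-type $c_j(\lambda)-\delta$, so the kernel is negligible. The modules $Z_U$ and $Z_D$ have the same character. The cokernel therefore has the same character as the kernel, and is negligible too. Now apply Lemmas 2.2 and 2.3, with (1) and (3).

For (c), let $G_r$ and $P_r$ be the Frobenius kernels. Consider the $(\mathfrak g,P)$-submodule
$$Z_r(\lambda)=\operatorname{Dist}(G_r)\otimes_{\operatorname{Dist}(P_r)}F_\lambda\subset Z_D.$$
It is spanned by the PBW monomials with all exponents less than $q$. Any other monomial lowers some partial sum of the coordinates of $\lambda$ by more than $k$, so its weight cannot contribute to $\Psi$. Thus $\Psi(Z_r(\lambda))=\Psi(Z_D)$.

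The character $q\omega$ is trivial on $P_r$. Hence $Z_r(\lambda+q\omega)\cong Z_r(\lambda)\otimes F_{q\omega}$, with $\mathfrak g$ acting trivially on the last factor. This identifies the two $H_k$-modules $\Psi$ and their elements $\iota$. Finally, replacing $\lambda$ by $\lambda+q\omega$ adds a nonnegative multiple of $\delta$ to each $\gamma_j$. So (3) holds for both weights, and (1) finishes the proof. ∎

## 3. Proof of Theorem A

Now $\lambda$ is again a partition of $n$.

**Lemma 3.1.** *Suppose that $p$ is odd or $\lambda$ has distinct parts.*

* *(a) If $N\ge n+k$, there is an anti-isomorphism between $\operatorname{End}(\mathcal I_\beta(\lambda))$ and $\operatorname{End}_G(\Phi_\beta\Delta(\lambda))$ matching the generators $x_a,s_a$.*
* *(b) Let $N$ be the number of parts of $\lambda$, and put $\lambda^*=(N-\lambda_N,\dots,N-\lambda_1)$. If $\operatorname{row}(N,\lambda_N)\not\le\beta$, there is an anti-isomorphism between $\operatorname{End}(\mathcal R_\beta(\lambda))$ and $\operatorname{End}_G(\Phi_{\beta'}\Delta(\lambda^*))$ matching $x_a,s_a$ with $-x_a,-s_a$.*

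*Proof.* Consider the contravariant functors
$$\mathcal SY=\operatorname{Hom}_G(Y,V^{\otimes d}),\qquad\mathcal TS=\operatorname{Hom}_{\Sigma_d}(S,V^{\otimes d}).$$
They satisfy $\operatorname{Hom}_G(Y,\mathcal TS)=\operatorname{Hom}_{\Sigma_d}(S,\mathcal SY)$. So $\mathcal S$ induces an anti-isomorphism on $\operatorname{End}(Y)$ whenever evaluation $Y\to\mathcal{TS}Y$ is bijective, and similarly for $\mathcal T$.

For a partition $\mu$ of $d$ with at most $N$ parts, $\Delta(\mu)$ embeds in $V^{\otimes d}$ [G, Chapter 5], and $\operatorname{Ext}^1_G(\Delta(\mu),V^{\otimes d})=0$. Hence evaluation is injective on modules filtered by such $\Delta(\mu)$.

The kernel intersection theorem [J, 17.18] gives $\mathcal S\Delta(\lambda)=S^\lambda$. Under our hypothesis, the semistandard basis theorem [J, 13.13] says that $\dim\operatorname{Hom}(S^\lambda,M^\nu)$ is the Kostka number, for every Young permutation module $M^\nu$. Comparing dimensions gives $\mathcal TS^\lambda=\Delta(\lambda)$.

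(a) Take $d=n+k\le N$. On polynomial modules of degree $d$, the functor $\mathcal S$ is the dual of the $(1^d)$-weight space. This weight space of $\mathcal TS$ is $\operatorname{Hom}_{\Sigma_d}(S,F\Sigma_d)\cong S^*$, so $S\cong\mathcal{ST}S$ for every $S$. Frobenius reciprocity gives
$$\mathcal T(S^\lambda{\uparrow}^{\Sigma_{n+k}})=\Delta(\lambda)\otimes V^{\otimes k}.$$
The generators match because $L_{n+1}$ acts as $\Omega$ on $V^{\otimes n}\otimes V$.

(b) Take $d=n-k$ and $Y=\Delta(\lambda)\otimes V^{*\otimes k}$. Pair the $a$th copy of $V^*$ with position $n+1-a$ of $V^{\otimes n}$. Then
$$\mathcal SY=\operatorname{Hom}_G(\Delta(\lambda),V^{\otimes n})=S^\lambda{\downarrow}_{\Sigma_{n-k}}.$$
Since $\sum E_{st}E_{ts}=N$ on $V$, the operator $\Omega$ on $\Delta(\lambda)\otimes V^*$ induces $-L_n-N$.

Twisting by inverse transpose and tensoring with $\det^N$ turns $Y$ into $\Delta(\lambda^*)\otimes V^{\otimes k}$, with $x_1$ corresponding to $\Omega+N$. Let $Y_\beta$ be the summand of $Y$ corresponding to $\Phi_{\beta'}\Delta(\lambda^*)$. Then $\mathcal SY_\beta=\mathcal R_\beta(\lambda)$, and the generators match as claimed.

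The Weyl factors $\Delta(\mu)$ of $Y_\beta$ arise by successively removing nodes of total content $\beta$, where rows may become negative. If $\mu_N<0$, the removed nodes include $(N,\lambda_N),\dots,(N,0)$, whose content is $\operatorname{row}(N,\lambda_N)$. This is excluded. So all the $\mu$ are partitions, evaluation on $Y_\beta$ is injective, and
$$\dim Y_\beta=\sum_{\mu}f^{\lambda/\mu}\dim\Delta(\mu),$$
summed over the $\mu\subset\lambda$ with $\lambda/\mu$ of content $\beta$.

Finally,
$$\mathcal T(S^\lambda{\downarrow}_{\Sigma_d})=\operatorname{Hom}_{\Sigma_n}(S^\lambda,V^{\otimes d}{\uparrow}^{\Sigma_n})$$
has its characteristic zero dimension, by the semistandard basis theorem. Each block contributes at least its characteristic zero dimension, since the modules and blocks lift to $\mathbb Z_p$. So equality holds block by block. This gives $\dim\mathcal T\mathcal R_\beta(\lambda)=\dim Y_\beta$, and evaluation is bijective. ∎

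*Proof of Theorem A.* We first prove surjectivity. Condition (R) implies the hypothesis of Lemma 3.1(b). It also implies that of Proposition 2.1, both for $(\lambda,\beta)$ and for $(\lambda^*,\beta')$, since $\gamma_{N-j}(\lambda^*)=\gamma_j(\lambda)'$. Thus Proposition 2.1(a) handles (R) with (D). It also handles $p=2$ when $\lambda$ has distinct parts.

The isomorphism $S^{\lambda'}\cong(S^\lambda)^*\otimes\operatorname{sgn}$ [J, 8.15] is compatible with restriction and induction. It replaces each generator of $H_k$ by minus its transpose. So surjectivity for $(\lambda,\beta)$ is equivalent to surjectivity for $(\lambda',\beta')$, and this exchange swaps (R) and (C). This handles (C) with (D), and the remaining case for $p=2$.

Suppose that $p$ is odd and (R), (C) hold. Choose a power $q>k$ of $p$, and multiply every part of $\lambda$ by $q+1$ to get $\lambda^+$. This leaves each $\operatorname{col}(A)$ unchanged and increases each $\operatorname{row}(A)$ by a multiple of $\delta$. By Lemma 3.1 and Proposition 2.1(c), we may replace $\lambda$ by $\lambda^+$. Here $\omega=\lambda$ with $N$ large for induction, and $\omega=(-\lambda_N,\dots,-\lambda_1)$ for restriction.

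Now conjugate. The pair $((\lambda^+)',\beta')$ satisfies (R), and each part of $(\lambda^+)'$ occurs more than $k$ times. For induction, the block of zero coordinates also has size at least $k$. Lemma 3.1 and Proposition 2.1(b) give surjectivity.

The module $M$ and the action of the generators lift to a $\mathbb Z_p$-lattice $\tilde M$. So the injection $\operatorname{End}(\tilde M)\otimes F\to\operatorname{End}(M)$ is onto. The classical branching rule now gives the dimension formula in (1).

By its cellular basis [AMR, §6], $H_\beta^\Lambda$ is split over the prime field and has dimension $\sum_{\boldsymbol\nu}(f^{\boldsymbol\nu})^2$. The sum is over multipartitions of content $\beta$, with components indexed by $\Lambda$. Under a surjection of finite-dimensional algebras, a primitive idempotent maps to zero or to a primitive idempotent, and inequivalent nonzero images stay inequivalent. This proves (2).

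For (3), let $\boldsymbol\nu$ have content $\beta$. For induction, place each component with its corner at the corresponding addable node. For restriction, place its corner at the corresponding removable node, with rows running upwards and columns running leftwards.

By (R) and (C), no component extends beyond the two straight segments of the boundary of $\lambda$ that meet at its corner. The placed components therefore occupy disjoint rows and disjoint columns. They form an addable or removable skew shape $\sigma$ of content $\beta$, with $f^\sigma=f^{\boldsymbol\nu}$. Since $\boldsymbol\nu\mapsto\sigma$ is injective, $\dim H_\beta^\Lambda\le\dim\operatorname{End}(M)$. The surjection is an isomorphism. ∎

*Proof of the Corollary.* Part (b) is immediate. For (a), $H^\Lambda_{k\alpha_i}$ maps onto the algebra $\bar H_{k,m}$ of [CR, §3], which is a $k!\times k!$ matrix algebra over the local algebra $H^*(\mathrm{Gr}(k,m);F)$. Both have dimension $k!^2\binom mk$, so they are isomorphic. Now use Theorem A(3) and $e_i^k\cong(e_i^{(k)})^{\oplus k!}$, and likewise for $f_i$. ∎

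## 4. Proof of Theorem B

Let $p$ be odd and $i\ne j$. Let $\lambda^c$ be the complement of $\lambda$ in an $N\times N$ square with $N\ge n+2$. Then $(\lambda^c)^*=\lambda$, and Lemma 3.1 gives
$$\operatorname{End}(f_jf_iS^\lambda)\cong\operatorname{End}(e_{-j}e_{-i}S^{\lambda^c}).$$
Complementation exchanges addable and removable shapes and negates residues. So it suffices to treat $M=e_je_iS^\lambda$, the generalised $(i,j)$-eigenspace of $(L_n,L_{n-1})$.

Put $\tau=(n-1,n)(L_n-L_{n-1})-1$. It commutes with $\Sigma_{n-2}$, and
$$L_{n-1}\tau=\tau L_n,\qquad L_n\tau=\tau L_{n-1},\qquad\tau^2=1-(L_n-L_{n-1})^2.\tag{4}$$
Thus $\tau$ maps $M$ and $K=e_ie_jS^\lambda$ into each other. The operator $L_n-L_{n-1}$ is invertible on $M\oplus K$. It follows that the corner of the image of $H_2$ acting on $M$ is generated by $L_n$ and $L_{n-1}$, and is local if $M\neq0$.

If $j\ne i\pm1$, Theorem A now shows that $M$ is zero or indecomposable. Assume from here on that $j=i\pm1$. A *domino* will mean a removable domino of content $\alpha_i+\alpha_j$.

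### Skew subquotients

Fix $d\le n$. Group the tabloids by the composition $\nu$ recording how many of $1,\dots,d$ lie in each row. If these entries fill a partition $\kappa$ in a tableau, its polytabloid has components only for $\nu\trianglelefteq\kappa$. The $\kappa$-component is the tensor product of a $\kappa$-polytabloid and a skew polytabloid.

Ordering the standard polytabloids lexicographically by $\kappa$ therefore gives the filtration of [JP]. Its factors are $S^\kappa\otimes S^{\lambda/\kappa}$, with the smallest $\kappa$ at the bottom.

By [J, 13.17], $\operatorname{End}(S^\kappa)=F$, and $\operatorname{Hom}(S^\kappa,S^\nu)=0$ unless $\kappa\trianglerighteq\nu$. Hence $\operatorname{End}_{\Sigma_d}(S^\lambda)$ preserves this filtration and acts on each $S^{\lambda/\kappa}$. In particular the $L_a$ with $a>d$ act there. They are triangular in the standard basis, with the residues on the diagonal.

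For a standard skew tableau $\mathfrak u$, the polytabloid $e_{\mathfrak u}$ satisfies
$$L_ne_{\mathfrak u}=\operatorname{res}_{\mathfrak u}(n)\,e_{\mathfrak u}+\sum_b e_{(b,n)\mathfrak u},\tag{5}$$
where $b>d$ runs over the entries in columns to the right of $n$. Indeed, in a full tableau, each column to the left of $n$ contributes $1$ by a Garnir relation, and each entry above $n$ contributes $-1$. Exchanging $n$ with an entry $b\le d$ to its right produces only tabloids with $\nu\triangleleft\kappa$, so this term vanishes in the subquotient.

Call $(s,t)$ *admissible* if $s$ is a removable $i$-node of $\lambda$ and $t$ is a removable $j$-node of $\lambda-s$. Taking $d=n-2$ gives a filtration of $M$ with one factor $S^{\lambda-s-t}$ for each admissible pair. Let $\theta\in\operatorname{End}(M)$, extended by zero on the other generalised eigenspaces. It acts on these factors by scalars $\theta_{s,t}$. If the scalars coincide for every $\theta$, then $M$ is zero or indecomposable.

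The map $\theta$ commutes with $L_n$ and $L_{n-1}$. To see this, note that $\prod_{a\le n}(1+uL_a)$ acts on $S^\lambda$ by a scalar polynomial. Symmetric polynomials in $L_{n-1},L_n$ therefore act as central elements of $F\Sigma_{n-2}$. Since $i\neq j$, the Chinese remainder theorem expresses each of $L_n|_M$ and $L_{n-1}|_M$ in the form $f(L_n)+f(L_{n-1})$.

For $|\kappa|\le n-2$, put $W_\kappa=e_je_iS^{\lambda/\kappa}$. The filtrations for $d=|\kappa|$ and $d=n-2$ are both spanned by standard polytabloids. So $W_\kappa$ inherits a filtration with factors $S^{(\lambda-s-t)/\kappa}$, one for each admissible pair outside $\kappa$, on which $\theta$ acts as $\theta_{s,t}$.

### Step 1: $\theta_{s,t}$ does not depend on $t$

Let $(s,t)$ and $(s,t')$ be distinct admissible pairs, and put $\kappa=\lambda-s-t-t'$. Then $W_\kappa$ is two-dimensional. It is the generalised $(i,j,j)$-eigenspace of $(L_n,L_{n-1},L_{n-2})$, so it is stable under $\pi=(n-2,n-1)$.

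The map $\theta$ commutes with $L_{n-1}$ and $L_{n-2}$. If $\theta_{s,t}\ne\theta_{s,t'}$, both operators would be diagonalisable on $W_\kappa$, hence equal to $j$. This contradicts $\pi L_{n-1}-L_{n-2}\pi=1$. We may therefore write $\theta_s$ for $\theta_{s,t}$.

### Step 2: comparing two $i$-nodes

Let $s$ lie below $s'$, both being removable $i$-nodes. We claim that $\theta_s=\theta_{s'}$ in each of the following situations.

1. Some removable $j$-node does not lie between $s$ and $s'$.
2. There are two $j$-nodes, each of which either is removable and lies between $s$ and $s'$, or forms a domino with $s$ or $s'$.
3. Some removable $j$-node between $s$ and $s'$ belongs to a domino.

Obtain $\kappa$ by removing $s$ and $s'$ together with, respectively, that node, those two nodes, or that domino. Since $p\ge3$, the connected components $C_1,\dots,C_m$ of $\lambda/\kappa$, listed from bottom to top, have at most two nodes each. Let $\rho_a$ be the residue of the unique node of $C_a$ that is removable from $\lambda$. Exactly two of the $\rho_a$ equal $i$.

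Write $S^{\lambda/\kappa}=\bigoplus_aB_a$ according to the component containing $n$. By (5), $L_n$ is block triangular with diagonal blocks $\rho_a$. Its block $B_a\to B_{a+1}$ is the sum of the exchanges of $n$ with the entries of $C_{a+1}$.

The composite $B_1\to B_m$ of these blocks is nonzero, because its terms distribute the entries differently among the components. So the minimal polynomial of $L_n$ is $\prod_a(X-\rho_a)$. Hence $L_n-i$ is nonzero on $e_iS^{\lambda/\kappa}$. It induces a nonzero map from the quotient to the submodule,
$$\varphi:S^{(\lambda-s)/\kappa}\longrightarrow S^{(\lambda-s')/\kappa}.$$
This is a homomorphism for the degenerate affine Hecke algebra on the letters $|\kappa|+1,\dots,n-1$.

We show that $e_j\varphi\ne0$. In situation 1, $s$ and $s'$ are consecutive one-node components, and (5) shows that $\varphi$ is bijective.

For the other two situations we use [K, Chapter 6]. For $p\ge3$ and $b=a\pm1$, the simple $H_3$-modules of content $2\alpha_a+\alpha_b$ have characters
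$$2(a,a,b)+(a,b,a)\qquad\text{and}\qquad2(b,a,a)+(a,b,a).$$
In situation 2 we have $a=j$, and both characters contain a word ending in $j$. In situation 3 we have $a=i$. The word $(j,i,i)$ does not occur in the source of $\varphi$, since the $i$-node of the domino precedes its $j$-node. So only the first simple module occurs, and it contains $(i,i,j)$. In both situations $e_j(\operatorname{im}\varphi)\ne0$.

In all three situations, admissible pairs $(s',t')$ and $(s,t)$ outside $\kappa$ satisfy $\lambda-s'-t'<\lambda-s-t$ lexicographically. Thus $W'=e_jS^{(\lambda-s')/\kappa}$ is a term of the $\theta$-stable filtration of $W_\kappa$. The only eigenvalue of $\theta$ is $\theta_{s'}$ on $W'$, and $\theta_s$ on $W_\kappa/W'$. The nonzero map $e_j\varphi:W_\kappa/W'\to W'$ commutes with $\theta$. This proves the claim.

### Step 3: reduction to one configuration

If $\lambda$ has at least two removable $j$-nodes, situation 1 or 2 applies to any $s,s'$. If it has none, every admissible pair is a domino, and situation 2 applies to any two $i$-nodes that occur in admissible pairs.

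Suppose that $\lambda$ has exactly one removable $j$-node $t$. If $t$ belongs to a domino, situation 1 or 3 always applies. If a removable $i$-node belongs to a domino, situation 1 or 2 links it to every other removable $i$-node. In all these cases $M$ is zero or indecomposable.

There remains the case of one removable $j$-node $t$ and no domino. Let $r$ and $r'$ be as in the theorem. By situation 1, $\theta_s$ is constant above $t$ and constant below $t$. We are done if $r=0$ or $r'=0$, so assume $r,r'\ge1$.

### Step 4: the remaining extension

Both $M$ and $K$ are filtered by the modules $S^{\lambda-s-t}$. Let $M'\subset M$ and $K'\subset K$ be the terms containing the $r$ factors with $s$ above $t$. An idempotent endomorphism of $M$ acts as $0$ or $1$ on each of $M'$ and $M/M'$. So $M$ is decomposable exactly when $M'\subset M$ splits, and then it has exactly two indecomposable summands.

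We have $e_jS^\lambda\cong S^{\lambda-t}$, with $L_n$ acting as $j$. Thus $K\cong e_iS^{\lambda-t}$, and Theorem A with $k=1$ gives
$$\operatorname{End}(K)=F[z]/(z^{r+r'}),\qquad z=L_{n-1}-i.$$
The map $z$ lowers the filtration by one step, and $z^{r+r'-1}\neq0$. Consequently $z^aK\subset K'$ exactly when $a\ge r'$, and $z^aK'=0$ exactly when $a\ge r$.

In the skew module on the two nodes $s,t$, let $e$ be the polytabloid with $n$ in the higher node. By (5) it is an eigenvector of $L_n$, hence of $L_{n-1}$, and
$$\tau e=\pm(n-1,n)e-e\ne0.$$
Applying this to each factor shows that $\tau$ induces isomorphisms
$$M'\xrightarrow{\ \sim\ }K',\qquad K/K'\xrightarrow{\ \sim\ }M/M'.$$

The second isomorphism identifies $M$ with the pushout of $K'\subset K$ along $\tau:K'\to M'$. By the first, $M'\subset M$ splits exactly when $\tau^2|_{K'}$ extends to a homomorphism $K\to K'$.

By (4), $\tau^2=z\,(2(j-i)-z)$ on $K$, and the second factor is invertible. The homomorphisms $K\to K'$ form the ideal $(z^{r'})$, and the endomorphisms vanishing on $K'$ form the ideal $(z^r)$. So the extension splits exactly when
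$$z\in(z^{r'})+(z^r),$$
that is, when $\min(r,r')=1$. This proves Theorem B. ∎

## 5. One condition is not enough

Let $p$ be any odd prime.

**Condition (D) alone.** Take the staircase $\lambda=(p+1,p,\dots,1)$ and $\beta=\alpha_0+\alpha_1$. There is no removable domino. There is one removable $1$-node, and it lies between the two removable $0$-nodes. By Theorem B and its proof, $e_1e_0S^\lambda$ is a direct sum of two Specht modules. For example, when $p=3$,
$$e_1e_0S^{(4,3,2,1)}\cong S^{(3,2,2,1)}\oplus S^{(4,2,2)}.$$
The corresponding corner of the image of $H_2$ is local, so parts (1) and (2) of Theorem A both fail.

**Condition (R) alone.** Take $\lambda=(3p-1,p)$ and $\beta=\delta$. Then (R) holds. In Lemma 3.1(b), $Y_\delta$ has the two Weyl factors $\Delta(3p-1,0)$ and $\Delta(2p-1,p)$ for $GL_2$. Both are simple by Steinberg's tensor product theorem, so they are also dual Weyl modules and the extension splits. Hence $\operatorname{End}(\mathcal R_\delta(\lambda))\cong F\times F$.

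Both skew shapes are single rows with the same residues, so $H_p$ acts on the two summands by the same character. Its image is $F$, and parts (1) and (2) fail again. Conjugation gives an example for **(C) alone**.
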